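\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Empty lenses and pseudolinear drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arroyo, McQuillan, Richter, and Salazar
that the face-convex drawings of $K_n$ are precisely the pseudolinear ones.
Each edge is first extended on its own. If two extensions meet twice, then they
bound a lens with no vertex in it, and exchanging the two sides of the lens
removes a crossing. Only basic plane topology is used.
\end{abstract}

\noindent AMS Subject Classification: Primary 52C30; Secondary 05C10

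\section{Introduction}\label{sec:intro}

Much of the interest in pseudolinear drawings has come from the Harary--Hill
Conjecture on the crossing number of $K_n$. Some twenty years before the recent
proof of the conjecture (see Balko's exposition \cite{balko}), \'Abrego and
Fern\'andez-Merchant \cite{af} and Lov\'asz et al.\ \cite{lvww} obtained the
conjectured lower bound for straight-line drawings, by arguments that require
only that the edges extend to pseudolines. This raised the question of which
drawings have such an extension.

All our drawings are in the plane and are \emph{good}: edges are simple arcs
containing no vertices but their ends; two edges share at most one point, which
is a common end or a crossing; and no point is a crossing of three edges. We
identify vertices and edges with the points and closed arcs that represent them.

A \emph{pseudoline} is the image of a straight line under a homeomorphism of the
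plane. A drawing is \emph{pseudolinear} if each edge $e$ lies in a pseudoline
$\ell_e$ so that, for $e\ne f$, the curves $\ell_e$ and $\ell_f$ have exactly one
common point and cross there.

\begin{definition}\label{df:convex}
Let $D$ be a drawing of $K_n$.
\begin{enumerate}
\item For distinct vertices $a,b,c$, the \emph{triangle} $[abc]$ is the closed
disc in the plane bounded by the $3$-cycle $abc$.
\item A subset of the plane is \emph{convex} if it contains every edge whose two
ends it contains.
\item The drawing $D$ is \emph{face-convex} if all its triangles are convex.
\end{enumerate}
\end{definition}

In \cite{amrs}, face-convexity is defined in the sphere, relative to a chosen
outer face. Making that face the unbounded one gives Definition~\ref{df:convex}.
Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{theorem}[Arroyo, McQuillan, Richter, and Salazar \cite{amrs}]\label{th:main}
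For a drawing of $K_n$ in the plane, being face-convex is equivalent to being
pseudolinear.
\end{theorem}

We know of four earlier proofs. In \cite{amrs}, the edges are extended one after
another. Each extension has to respect all the previous ones, and most of the
work goes into deciding where it may end. Aichholzer et al.\ \cite{ahpsv}
independently proved an equivalent statement, in terms of a forbidden drawing of
$K_4$, using Knuth's CC systems and Gioan's Theorem. Schaefer \cite{detour}
derives that statement from an earlier result, by a rerouting method with which
he also reproves Gioan's Theorem. Arroyo, Bensmail, and Richter \cite{abr} deduce
it from their characterization of the pseudolinear drawings of arbitrary graphs,
whose proof is substantial.

The proof given here uses none of these results, nor Levi's Enlargement Lemma.
Its point is that the extensions need to be coordinated only at the vertices.
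Because the graph is complete, two extensions that meet twice bound a lens with
no vertex in it, and such a lens can be removed. This is the Uncrossing Lemma of
Section~\ref{sec:uncross}. In Section~\ref{sec:main}, we find the initial
extensions, uncross them, and finish with straight rays.

Several ingredients are borrowed. The convex hulls of the two sides of an edge,
the fact that they meet only in that edge, and the idea of extending the edge
alongside one of them are from \cite{amrs}. Such extensions are also used by
Arroyo, Richter, and Sunohara \cite{ars}. Our ``guides'' are the analogues in a
disc of the ``witnesses'' of Aichholzer, Orthaber, and Vogtenhuber \cite{aov},
who observe that both sides of a witness are convex. Removing lenses by rerouting
or exchanging arcs is a standard device; see \cite{aov,schaeferLevi,detour}.
Lemma~\ref{lm:hull}\,(2) is a form of Carath\'eodory's Theorem, which is known
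for drawings of $K_n$ \cite{bfk,bergold}. We prove all that we need of these.

We take for granted the Jordan--Schoenflies Theorem, the fact that the faces of a
$2$-connected plane graph are bounded by cycles, and the fact that $K_4$ has just
two good drawings in the sphere up to homeomorphism: the one without crossings,
and a quadrilateral with its two crossing diagonals. As usual, drawings may be
assumed polygonal. The theorem is trivial for $n\le2$, so we assume $n\ge3$.

\section{Proof of the Uncrossing Lemma}\label{sec:uncross}

In this section, $D$ is any drawing of $K_n$ whose unbounded face is bounded by a
cycle $C$ of uncrossed edges. Let $\Delta$ be the closed disc bounded by $C$. An
edge is \emph{inner} if it is not in $C$.

\begin{definition}
A \emph{guide} for an inner edge $e$ is an arc in $\Delta$ that contains $e$,
meets $C$ precisely in its own two ends, and has at most one point in common with
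each edge other than $e$. A \emph{system of guides} consists of one guide
$\alpha_e$ for each inner edge $e$, such that:
\begin{enumerate}[label={\rm(S\arabic*)},leftmargin=40pt]
\item\label{S1} any two guides have finitely many common points, and they cross
at each one that is not in $C$; and
\item\label{S2} a point that is not a vertex lies in at most two guides, and in
at most one if the point is in $C$.
\end{enumerate}
\end{definition}

\begin{lemma}[Uncrossing Lemma]\label{lm:uncross}
If $D$ has a system of guides, then it has one in which any two guides have at
most one common point.
\end{lemma}

\begin{proof}
Choose a system minimizing $\sum_{e\ne f}|\alpha_e\cap\alpha_f|$, and suppose that
$\alpha=\alpha_e$ and $\beta=\alpha_f$ have two common points.

The arc $\alpha$ divides $\Delta$ into two closed discs. Both are convex, since
an edge that left one of them and returned would meet $\alpha$ twice. Between two
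consecutive meetings with $\alpha$, the arc $\beta$ avoids one of these discs;
call it $H$. Then $\beta\cap H$ has at least two components. By \ref{S1} and
\ref{S2}, each component is either an arc that cuts $H$ into two closed discs, or
a single vertex at which both $\alpha$ and $\beta$ end.

\begin{claim}
Some component $\sigma$ of $\beta\cap H$ cuts off from $H$ a closed disc $Z$
containing no vertex.
\end{claim}

\begin{proof}
Take two components $\sigma_1,\sigma_2$. Let $Z_i$ be the closed disc cut off by
$\sigma_i$ on the side away from the other component; if $\sigma_i$ is a vertex,
let $Z_i=\sigma_i$. Suppose each of the disjoint sets $Z_1,Z_2$ contains a
vertex. The edge $g$ joining these vertices lies in $H$, so it meets both
$\sigma_1$ and $\sigma_2$. As $\beta$ is a guide for $f$, we have $g=f$. But then
$g$ connects $\sigma_1$ to $\sigma_2$ within $\beta\cap H$, a contradiction.
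\end{proof}

Choose such a $Z$ minimal under inclusion, so that $Z\cap\beta=\sigma$. The ends
of $\alpha$ are not in a common edge of $C$, so the arc $H\cap C$ contains a
vertex and is not contained in $Z$. Also, $\sigma\ne\beta$, so some end of
$\sigma$ is a crossing with $\alpha$. Hence $\tau=Z\cap\alpha$ is a single arc,
and $Z$ is bounded either by $\sigma$ and $\tau$ alone, or by $\sigma$, $\tau$,
and a piece of one edge of $C$. See Figure~\ref{fg:lens}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\fill[gray!20] (1,0) .. controls (1.5,1.2) and (3,1.2) .. (3.5,0) -- cycle;
\draw[thick] (0,0) node[left]{$\alpha$} -- (4.5,0);
\draw[thick,dashed] (.7,-.72) node[left]{$\beta$} -- (1,0)
   .. controls (1.5,1.2) and (3,1.2) .. (3.5,0) -- (3.8,-.72);
\node at (2.25,.42) {$Z$};
\node at (2.25,1.15) {$\sigma$};
\node at (2.25,-.25) {$\tau$};
\begin{scope}[xshift=7cm]
\fill[gray!20] (1.5,0) -- (4.5,1.2) -- (4.5,0) -- cycle;
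\draw[thick] (0,0) node[left]{$\alpha$} -- (4.5,0);
\draw[thick,dashed] (0,-.6) node[left]{$\beta$} -- (4.5,1.2);
\draw[very thick] (4.5,-.72) -- (4.5,1.5) node[right]{$C$};
\node at (3.8,.42) {$Z$};
\node at (3,.9) {$\sigma$};
\node at (3,-.25) {$\tau$};
\end{scope}
\end{tikzpicture}
\caption{The two kinds of empty lens.}\label{fg:lens}
\end{figure}

\begin{claim}\label{cl:edges}
Neither $e$ nor $f$ meets $Z$. Any other edge meets $\sigma$ if and only if it
meets $\tau$.
\end{claim}

\begin{proof}
If $e$ meets $Z$, then $\tau$, having no vertex, lies in the interior of $e$.
Thus $\tau$ does not reach $C$, and its ends are two points of $e\cap\beta$. This
is impossible, and the same argument applies to $f$ and $\sigma$.

The second assertion is clear for the edges of $C$. An inner edge other than $e$
and $f$ has both ends outside $Z$, avoids $Z\cap C$, and crosses
$\sigma\cup\tau$ wherever it meets it. It therefore does so an even number of
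times, and it meets each of $\sigma$ and $\tau$ at most once.
\end{proof}

Replace $\alpha$ with $(\alpha\setminus\tau)\cup\sigma$ and $\beta$ with
$(\beta\setminus\sigma)\cup\tau$. These are simple arcs, and
Claim~\ref{cl:edges} shows that they are guides for $e$ and $f$. At the one or
two points of $\sigma\cap\tau$ they touch without crossing. No edge and no other
guide contains these points, so we may pull the two arcs slightly apart there.
Every other intersection of guides is locally unchanged. The result is a system
with a smaller sum, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

In the four lemmas of this section, $D$ is a face-convex drawing of $K_n$. Our
aim is to show that $D$ has a system of guides. For a set $W$ of vertices, $D[W]$
is the subdrawing induced by $W$.

\begin{lemma}\label{lm:four}
If $|W|=4$, then some homeomorphism of the plane takes $D[W]$ to a straight-line
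drawing.
\end{lemma}

\begin{proof}
This is clear if $D[W]$ has no crossing. Otherwise, in the sphere, $D[W]$ is a
quadrilateral $abcd$ with crossing diagonals, and we need the point at infinity
to be in the face bounded by $abcd$. If it were in another face, say the one
between $ab$ and the crossing, then $[abc]$ would contain $b$ and $d$, but not
the edge $bd$.
\end{proof}

A vertex $a\notin\{u,v\}$ is \emph{left} or \emph{right} of $uv$ according as
$[uva]$ lies on the left or the right when $uv$ is traversed from $u$ to $v$.
Thus $a$ is left of $uv$ if and only if $v$ is right of $ua$. Each of the
following facts concerns four vertices and is evident for straight-line drawings.
By Lemma~\ref{lm:four}, they hold in $D$.
\begin{enumerate}[label=(F\arabic*),leftmargin=40pt]
\item\label{F1} If $xy$ crosses $ab$ at $p$, then the open subarc of $xy$ between
$x$ and $p$ is in the interior of $[xab]$, and $p$ is in the interior of
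$[xab]\cup[yab]$.
\item\label{F2} If $a$ and $c$ are on opposite sides of $uv$, then
$[uva]\cap[uvc]=uv$.
\item\label{F3} If $a$ and $b$ are on the same side of $uv$, then, near $u$, the
triangle $[uab]$ is contained in $[uva]\cup[uvb]$.
\item\label{F4} If $y$ and $z$ are left of $vx$, and $z$ is right of $vy$, then
$vx,vz,vy$ occur in this counterclockwise order at $v$.
\end{enumerate}

\begin{lemma}\label{lm:hull}
Let $W$ be a set of at least three vertices.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The unbounded face of $D[W]$ is bounded by a cycle $C_W$ whose edges are
uncrossed in $D[W]$.
\item For each $u\in W$, the closed disc $\Delta_W$ bounded by $C_W$ is the union
of the triangles $[uab]$ with $a,b\in W$.
\item An edge traversed from a vertex outside $\Delta_W$ to a vertex $x\in W$
never leaves $\Delta_W$ after reaching it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), regard $D[W]$ as a plane graph with additional nodes at the crossings.
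It is $2$-connected, since the $3$-cycles remain cycles and any two of them are
linked by a chain of $3$-cycles in which consecutive members share an edge. Thus
the unbounded face is bounded by a cycle, and by \ref{F1} this cycle contains no
crossing.

For (2), $\Delta_W$ contains $D[W]$ and hence all its triangles. Conversely,
$C_W$ is the sum modulo $2$ of the $3$-cycles $uab$, where $ab$ ranges over the
edges of $C_W$ not incident with $u$. Counting crossings with a generic ray shows
that each point of $\Delta_W\setminus D[W]$ lies in an odd number of the
corresponding triangles. Such points are dense in $\Delta_W$, and triangles are
closed.

For (3), the edge first meets $\Delta_W$ either at $x$ or at a crossing with an
edge $ab$ of $C_W$. In the latter case, \ref{F1} puts the rest of it in
$[xab]\subseteq\Delta_W$.
\end{proof}

Taking $W$ to be the set of all vertices gives the cycle $C$ and the disc
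$\Delta$ of Section~\ref{sec:uncross}. We next separate the two sides of an edge.

\begin{lemma}\label{lm:sides}
Let $e=uv$ be an inner edge. Let $L$ consist of $u$, $v$, and the vertices left
of $uv$, and let $R$ consist of $u$, $v$, and the vertices right of $uv$. Then
$|L|,|R|\ge3$, the edge $e$ is in both $C_L$ and $C_R$, and
\[
D[R]\cap\Delta_L=e=D[L]\cap\Delta_R .
\]
\end{lemma}

\begin{proof}
Suppose $|L|\ge3$. By Lemma~\ref{lm:hull}\,(2) and \ref{F3}, near $u$ the disc
$\Delta_L$ is the union of the triangles $[uva]$ with $a\in L$. These all lie on
the left of $e$, so $e$ is in $C_L$. As $e$ is inner, $L$ is not the set of all
vertices, and so $|R|\ge3$. The same holds with $L$ and $R$ interchanged, which
proves the first two assertions.

Let $S=[uab]$ with $a,b\in L$, and let $T=[ucd]$ with $c,d\in R$. By \ref{F2} and
\ref{F3}, near $u$ neither triangle meets the interior of the other. By \ref{F1},
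therefore, neither $uc$ nor $ud$ crosses $ab$, and neither $ua$ nor $ub$ crosses
$cd$. Nor does $ab$ cross $cd$, for then the closed curves $\partial S$ and
$\partial T$, which merely touch at $u$, would cross exactly once. Hence
$\partial S\cap\partial T$ is $\{u\}$ or $e$. The rest of $\partial T$ is
connected and has points outside $S$ near $u$, so it avoids $S$.

The triangles $S$ cover $\Delta_L$ and the curves $\partial T$ cover $D[R]$. Thus
$D[R]\cap\Delta_L=e$. The other equality is symmetric.
\end{proof}

\begin{lemma}\label{lm:guides}
The drawing $D$ has a system of guides.
\end{lemma}

\begin{proof}
Let $e=uv$, $L$, and $R$ be as in Lemma~\ref{lm:sides}. Complete $e$ to a simple
closed curve $\gamma$ by an arc from $v$ to $u$ that runs alongside the path
$C_L-e$, just outside $\Delta_L$. Draw this arc so close to the path that its
interior meets the drawing only in one crossing for each time an edge enters or
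leaves $\Delta_L$ at a point not in $e$.

By Lemma~\ref{lm:sides}, an edge of $D[L]$ or $D[R]$ other than $e$ can meet
$\gamma$ only in an end it shares with $e$. Every remaining edge runs from a
vertex outside $\Delta_L$ to a vertex of $L\setminus\{u,v\}$. By
Lemma~\ref{lm:hull}\,(3), it meets $\gamma$ exactly once.

Some vertex $w$ of $C$ is not in $R$, as otherwise $\Delta\subseteq\Delta_R$,
contrary to Lemma~\ref{lm:sides}. Then $w$ is an internal vertex of the path
$C_L-e$, and $\gamma$ passes through the unbounded face of $D$ as it goes around
$w$. We may therefore follow $\gamma$ in both directions from an interior point
of $e$ until it first meets $C$, and so obtain a guide $\alpha_e$.

Do this for every inner edge, with the added arcs in general position. This
gives \ref{S1} and \ref{S2}, except that two guides might fail to cross at a
vertex $v\notin C$.

The guides through $v$ are those of the edges at $v$. For such an edge $e=vx$,
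let the \emph{tail} $e'$ be a short piece of $\alpha_e$ just beyond $v$. By
construction,
\begin{quote}
$(*)$\quad turning counterclockwise about $v$ from $e$ to $e'$, we pass precisely
those edges $vy$ for which $y$ is left of $vx$.
\end{quote}
Call the angle between two consecutive edges at $v$ a \emph{gap}. We are free to
reorder the tails within a gap, since this only adds crossings between guides.
Order them counterclockwise in the same way as their edges, the latter read
counterclockwise starting from the gap. Now guides with tails in the same gap
cross at $v$.

Suppose the guides of $e=vx$ and $f=vy$ still do not cross at $v$. Choose the
labels so that $y$ is left of $vx$, and hence $x$ is right of $vy$. By $(*)$, the
counterclockwise order at $v$ must be $e,f,f',e'$. The two tails are in different
gaps, so there is an edge $vz$ for which the order is $e,f,f',vz,e'$. By $(*)$
again, $z$ is left of $vx$ and right of $vy$. This contradicts \ref{F4}.
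\end{proof}

It remains to continue the guides outside $\Delta$ and to check the easy
implication.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose $D$ is face-convex. By Lemmas~\ref{lm:guides} and~\ref{lm:uncross}, there
is a system of guides $\alpha_e$, any two of which have at most one common point.
For an edge $e$ of $C$, set $\alpha_e=e$.

Apply a homeomorphism of the plane that makes $\Delta$ a strictly convex polygon,
in the Euclidean sense, whose sides are the edges of $C$. Let $\lambda_e$ be the
straight line through the ends of $\alpha_e$. No guide has both ends in one side,
so $\lambda_e\cap C=\alpha_e\cap C$. In particular, the lines are distinct. We may
assume that no two are parallel: apply to $\Delta$ a projective transformation
that sends to infinity a line missing $\Delta$ and all the points, finite or
infinite, where two of the $\lambda_e$ meet.

Let $\ell_e$ be the pseudoline obtained from $\lambda_e$ by replacing the segment
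$\lambda_e\cap\Delta$ with $\alpha_e$. Outside the interior of $\Delta$, the
curves $\ell_e$ and $\lambda_e$ coincide. In the interior of $\Delta$, two guides
meet if and only if their ends are four distinct points that alternate on $C$,
and the same is true of the segments they replace. Hence, for $e\ne f$,
\[
|\ell_e\cap\ell_f|=|\lambda_e\cap\lambda_f|=1 .
\]
The common point is a crossing, because $\ell_e$ and $\ell_f$ meet a large circle
alternately. Thus $D$ is pseudolinear.

Conversely, suppose $D$ is pseudolinear, and let $abc$ be a $3$-cycle. None of
$\ell_{ab},\ell_{bc},\ell_{ca}$ contains the opposite vertex. For each, take the
closed side containing that vertex, and let $K$ be the intersection of these
three sides. Each side is convex, since an edge that left it and returned would
meet its bounding pseudoline twice. Thus $K$ is convex, and it suffices to show
that $K=[abc]$.

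The complement of each of the three sides is connected, unbounded, and disjoint
from the cycle $abc$, so $[abc]\subseteq K$. Since $\ell_{ab}$ crosses
$\ell_{ca}$ at $a$ and $\ell_{bc}$ at $b$, and meets them nowhere else,
$\ell_{ab}\cap K=ab$; likewise for the other two edges. Hence $\partial K$ lies
in the cycle $abc$. The complement of $[abc]$ is connected, avoids $\partial K$,
and is not contained in $K$, so it is disjoint from $K$. Therefore $K=[abc]$.
\end{proof}

In the construction of the pseudolines, face-convexity was used only through
Lemma~\ref{lm:four}. The argument therefore also proves the form of the theorem
given in \cite{ahpsv}: a drawing of $K_n$ is pseudolinear if and only if no
$K_4$ in it has a crossing incident with its unbounded face.

\end{document}
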